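# Normal coupled transport in the discrete nonlinear Schrödinger chain with arbitrarily dilute scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete nonlinear Schrödinger chain between two reservoirs of norm and energy, for which simulations indicate normal transport. We prove this behavior when the phase difference across some bonds is reversed at random times. The reversals move neither norm nor energy. They may be arbitrarily infrequent and separated by deterministic segments of any fixed length. At every positive temperature and every chemical potential, both eigenvalues of the linear-response conductance matrix are bounded above and below by multiples of $1/N+t^{-1/2}$, where $N$ is the chain length and $t$ the averaging time. The Onsager matrix thus stays finite and nondegenerate in the thermodynamic limit. The bounds are uniform up to the infinite-temperature line, near which the Seebeck coefficient is positive and the figure of merit grows as $T^2$.

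## I. Introduction

The discrete nonlinear Schrödinger (DNLS) equation describes light in waveguide arrays and condensates in deep optical lattices [1]. It conserves both energy and norm, so it is also one of the simplest Hamiltonian models in which two irreversible flows are coupled.

The open chain was first studied by Iubini, Lepri and Politi [2]. Their main finding, obtained numerically, is that both fluxes decrease as $1/N$, so that the Onsager coefficients are finite. At low temperature the accessible sizes showed almost ballistic behavior instead. Later simulations supported normal transport [3], and the low-temperature regime was traced to the rarity of phase slips [4].

Proofs are much scarcer. Letizia [5] established Fourier's law for the *linear* chain with a phase noise that destroys energy conservation. Noise that keeps both invariants has been studied, mostly numerically, after dropping either the nonlinearity [6] or the Hamiltonian hopping [7]. For the nonlinear chain there are upper bounds on transport at weak coupling [8], and results on thermalization under a noise that conserves only the norm [9].

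The work closest to ours concerns anharmonic oscillators whose velocities are flipped at random on every site. Bernardin and Olla [10] proved that the Green–Kubo coefficients of that model exist. They left open the $1/N$ law for the energy flux of the open chain, as well as lower bounds for generic potentials when flips are the only noise.

Here we keep the full DNLS Hamiltonian and add *scatterers*, which occasionally reverse the current on a bond. We prove upper and lower bounds of the same order for the whole conductance matrix of the open chain, in the transient and at long times. No assumption is made on the strength of the nonlinearity. One scatterer every $D$ sites suffices, for any $D$ and any positive rate. We know of no earlier proof of normal coupled transport in a nonlinear Schrödinger chain, nor of a comparable result for an anharmonic chain with dilute conservative noise. The chain with no scatterers at all is not covered.

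The upper bound is an entropy-production argument of a familiar kind [11]. The lower bound is harder, because the noise transports nothing and all conduction is due to the Hamiltonian flow. We show that neighboring microscopic thermometers can disagree only if there is dissipation nearby. Commutators carry the effect of a scatterer through the deterministic segments, as they do for a heat bath in Ref. [12]. They also produce small denominators, which we remove by averaging along orbits.

Section II defines the model. Section III introduces the observables and states the result. In Sec. IV we deduce it from a local estimate, which is proved in Sec. V. Section VI treats the thermoelectric coefficients, and Sec. VII lists what remains open.

## II. Setup

For $z\in\mathbb C^N$, with $z_0=z_{N+1}=0$, write

$$
I_n=|z_n|^2,\qquad b_n+ij_n=2\bar z_nz_{n+1}=2\sqrt{I_nI_{n+1}}\,e^{i\theta_n}.
$$

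The norm, the energy and the equations of motion are

$$
A=\sum_n I_n,\qquad H=\sum_n(I_n^2+b_n),\qquad \dot z_n=i(z_{n-1}+z_{n+1}+2I_nz_n). \tag{1}
$$

The norm used in Ref. [2] is $2A$, which only rescales the chemical potential. We set $Q=(A,H)$ and denote the Hamiltonian flow by $U_t$.

Observables and vector fields are taken to be invariant under a global phase rotation. They can then be expressed in the variables $(I,\theta)$, with volume element $dI\,d\theta$. The Liouville operator is $\mathcal L=\sum_{n=1}^{N-1}Z_n$, where

$$
Z_n=j_n(\partial_{I_{n+1}}-\partial_{I_n})+(\omega_{n+1}-\omega_n)\partial_{\theta_n},
\qquad
\omega_n=\frac{\partial H}{\partial I_n}=2I_n+\frac{b_{n-1}+b_n}{2I_n}. \tag{2}
$$

Since $j_n=-\partial H/\partial\theta_n$, each $Z_n$ is divergence-free and conserves $Q$.

*Scatterers.* Let $\mathcal S\subset\{2,\dots,N-1\}$ contain at least one out of any $D$ consecutive sites of this range. Let $\mathcal B$ be the set of bonds $k-1$ and $k$ with $k\in\mathcal S$. Each bond $n\in\mathcal B$ undergoes, at rate $\varepsilon$, the reversal

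$$
R_n:\ \theta_n\to-\theta_n .
$$

In the original variables this is a rigid phase rotation of the chain to the right of the bond. It leaves every $I_k$ and every $b_k$ unchanged. Equation (2) gives

$$
R_n\mathcal LR_n=\mathcal L-2Z_n. \tag{3}
$$

*Thermostats.* We use Monte Carlo reservoirs of heat-bath type, as in Ref. [7]. At unit rate, $z_1$ is redrawn from its conditional Gibbs distribution at $(T_L,\mu_L)$. The same is done for $z_N$ at $(T_R,\mu_R)$.

*Equilibrium.* Let $\xi=(\alpha,\beta)=(-\mu/T,1/T)$ and $d\nu\propto e^{-\xi\cdot Q}dz$. Averages, scalar products and norms refer to $\nu$, with $\|\cdot\|=\|\cdot\|_2$. We fix a compact set

$$
\mathcal K\subset\{\beta>0\}\cup\{\beta=0,\ \alpha>0\},
$$

and all constants will be uniform in $\xi\in\mathcal K$.

The transfer kernel of $\nu$ [13] is $v(z)e^{-2\beta\,\mathrm{Re}\,\bar zz'}v(z')$, with $v=e^{-(\alpha I+\beta I^2)/2}$. It is positive, continuous in $\xi$, and bounded by $Ce^{-c_0(I+I')}$ for some $c_0>0$. By Jentzsch's theorem its leading eigenvalue is simple and strictly dominant, uniformly on $\mathcal K$. This has three consequences, all uniform in $N$.

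(a) The marginal density of any $M$ consecutive sites is at most $C_M\exp(-c_0\sum I_k)$.

(b) Covariances of local polynomials decay exponentially with distance.

(c) Let $\Gamma$ be a sum of $M$ nonnegative, nonzero polynomials. Suppose that they depend on disjoint sets of sites within a bounded window, and belong to a fixed finite list up to relabeling. Then $\nu(\Gamma<\delta)\le C\delta^{cM}$, where $c>0$ depends only on the list.

To obtain (c), use (a) to pass to independent Gaussian variables. A nonzero polynomial $P$ in such variables satisfies $\mathrm{Prob}(|P|<\delta)\le C_P\delta^{1/\deg P}$ [14].

## III. Physical observables

For a vector field $Y$, we call the two-component function $YQ$ its *charge*. The field is *neutral* if its charge vanishes. We write

$$
\mathrm{div}_\nu Y=\mathrm{div}\,Y-\xi\cdot YQ,
\qquad\text{so that}\qquad
\langle u,\mathrm{div}_\nu Y\rangle=-\langle Yu\rangle .
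$$

Temperature and chemical potential are measured by a block version of the geometric estimators of Refs. [2,15]. For $1\le x\le N'=N-K+1$, let $\nabla'$ be the gradient in the $2K$ real coordinates of the sites $x,\dots,x+K-1$. Given a unit vector $e\in\mathbb R^2$, define

$$
\mathbf M_{uv}=\nabla'Q_u\cdot\nabla'Q_v,\qquad
V_x=\sum_{u,v}e_u(\mathbf M^{-1})_{uv}\nabla'Q_v,\qquad
F_x=-\mathrm{div}_\nu V_x. \tag{4}
$$

The charge of $V_x$ is $e$. Hence $\mathrm{div}\,V_x$ has equilibrium average $\xi\cdot e$, which is $1/T$ for $e=(0,1)$ and $-\mu/T$ for $e=(1,0)$.

The Jacobian of $Q$ with respect to the two real coordinates of site $k$ is

$$
\det(\nabla_kA,\nabla_kH)=2(j_k-j_{k-1}). \tag{5}
$$

By the Cauchy–Binet formula, $\det\mathbf M\ge4\sum_k(j_k-j_{k-1})^2$, summed over the block. Applying (c) to every third term shows that any prescribed negative moment of $\det\mathbf M$ is bounded when $K$ is large. Integration by parts within the block then gives

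$$
\|F_x\|\le C,\qquad \langle Q,F_x\rangle=e,\qquad \langle F_x,F_y\rangle=0\quad\text{for }|x-y|>K. \tag{6}
$$

Let $Q_k^-$ be the norm and energy of the subchain $1,\dots,k$, without the bond energy $b_k$. The flux leaving this subchain is

$$
J_k=-\mathcal LQ_k^-=\big(j_k,\ 2I_kj_k+2\,\mathrm{Im}\,\bar z_{k-1}z_{k+1}\big). \tag{7}
$$

It is odd under $R_{k-1}R_k$.

To define the response, start from $\nu$ and shift the parameters of the left reservoir from $\xi$ to $\xi-\zeta$. To first order in $\zeta$, the state at time $t$ is $(1+f_t)\nu$. We average over a time $1/\lambda$ by setting $f=\lambda\int_0^\infty e^{-\lambda t}f_t\,dt$.

Let $\Pi_L$ and $\Pi_R$ be the equilibrium conditional averages over $z_1$ and $z_N$. To first order, the shift multiplies the conditional density of $z_1$ by $1+(1-\Pi_L)\zeta\cdot Q$. The master equation therefore becomes

$$
\lambda f+\mathcal Lf+\varepsilon\sum_{n\in\mathcal B}(1-R_n)f+(1-\Pi_L)(f-\zeta\cdot Q)+(1-\Pi_R)f=0. \tag{8}
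$$

This equation has a unique solution in $L^2(\nu)$, because $\mathcal L$ is skew-adjoint and the jump terms are bounded and nonnegative.

The fluxes entering from the left define the $2\times2$ conductance matrix $\mathbf G=\mathbf G_N(\lambda)$:

$$
\mathbf G\zeta=\langle(1-\Pi_L)Q,\ \zeta\cdot Q-f\rangle. \tag{9}
$$

It is symmetric, since complex conjugation reverses $\mathcal L$ and commutes with the jumps. The fluxes leaving on the right differ from (9) by $\lambda\langle Q,f\rangle$, which vanishes as $\lambda\to0$ by the estimates below.

**Theorem.** *Fix $D\ge1$ and $\mathcal K$. There are positive constants $c,C,N_0$, depending only on $D$ and $\mathcal K$, such that*

$$
c\,\varepsilon\Big(\frac1N+\sqrt\lambda\Big)\mathbf 1\ \le\ \mathbf G_N(\lambda)\ \le\ \frac C\varepsilon\Big(\frac1N+\sqrt\lambda\Big)\mathbf 1 \tag{10}
$$

*as quadratic forms. This holds for all $N\ge N_0$, all sets $\mathcal S$ as above, all $\xi\in\mathcal K$ with $\beta>0$, and all $\varepsilon,\lambda\in(0,1]$.*

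The term $\sqrt\lambda$ describes diffusive penetration into the chain. For averaging times $1/\lambda\ge N^2$, the finite-size Onsager matrix $\mathbf L=N\mathbf G$ obeys

$$
c\,\varepsilon\,\mathbf 1\le\mathbf L\le\frac{2C}{\varepsilon}\,\mathbf 1. \tag{11}
$$

The same bounds hold for every limit point as $\lambda\to0$, which is how we understand the steady response, and for every subsequent limit point as $N\to\infty$.

## IV. Steady states

### A. Local analysis

By linearity we take $|\zeta|=1$. Define

$$
d_0=\|(1-\Pi_L)(f-\zeta\cdot Q)\|,\qquad d_N=\|(1-\Pi_R)f\|,\qquad d_n=\|(1-R_n)f\|\quad(n\in\mathcal B),
$$

and $d_n=0$ on the other bonds. Pairing (8) with $f$ and using (9), we find

$$
\mathcal E\equiv\zeta\cdot\mathbf G\zeta=\lambda\|f\|^2+\frac\varepsilon2\sum_{n\in\mathcal B}d_n^2+d_0^2+d_N^2. \tag{12}
$$

The dissipation near site $x$ is measured by

$$
\eta_x=\lambda\|f\|+\sum_{n=0}^Ne^{-|n-x|}d_n .
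$$

The decrease in the reading of the thermometer at $x$ is $m_x=\langle f,F_x\rangle$.

**Local estimate.** *There is a block size $K$, depending only on $D$ and $\mathcal K$, such that for $N\ge N_0$*

$$
|m_x-m_{x+1}|\le C\eta_x,\qquad |m_1-\zeta\cdot e|\le C\eta_1,\qquad |m_{N'}|\le C\eta_{N'} . \tag{13}
$$

*The constant $C$ does not depend on $N$, $x$, $\mathcal S$, $\varepsilon$ or $\lambda$.*

We first show that this estimate implies the theorem.

### B. Global analysis

Let $n=\min(N,\lceil\lambda^{-1/2}\rceil)$, so that $1/n$ is comparable to $1/N+\sqrt\lambda$.

*Upper bound.* There are $M\ge cn$ scatterers with $k\le n+D+1$. Let $\Phi$ be the arithmetic mean of $\zeta\cdot Q_k^-$ over them. This function is invariant under all reversals and independent of $z_N$, while $\Phi-\zeta\cdot Q$ is independent of $z_1$. Pairing (8) with $\Phi$ gives

$$
\mathcal E=\lambda\langle f,\Phi\rangle+\frac1M\sum_k\langle f,\zeta\cdot J_k\rangle .
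$$

Now $\langle f\rangle=0$, and $\mathrm{Var}\,\Phi\le Cn$ by (b). The oddness of $J_k$ implies $|\langle f,J_k\rangle|\le C(d_{k-1}+d_k)$. The Schwarz inequality and (12) yield

$$
\mathcal E\le C\sqrt{\mathcal E}\,\Big(\sqrt{\lambda n}+\frac1{\sqrt{\varepsilon n}}\Big).
$$

Since $\lambda n^2\le4$, it follows that $\mathcal E\le C/(\varepsilon n)$.

*Lower bound.* Choose $e=\zeta$. By (12) and $\lambda n\le2$,

$$
\sum_{x\le n}\eta_x\le n\sqrt{\lambda\mathcal E}+C\sqrt{n\mathcal E/\varepsilon}\le C'\sqrt{n\mathcal E/\varepsilon}. \tag{14}
$$

Suppose that $\mathcal E\le c_1\varepsilon/n$ with $c_1$ small, since otherwise there is nothing to prove. Then (13) gives $m_x\ge1/2$ for all $x\le\min(n,N')$. If $n\ge N'$, this contradicts the last inequality in (13). Thus $n<N'$, and so $\lambda n^2\ge1$. By (6),

$$
\frac n2\le\Big\langle f,\sum_{x\le n}F_x\Big\rangle\le C\sqrt n\,\|f\| .
$$

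Hence $\mathcal E\ge\lambda\|f\|^2\ge c\lambda n\ge c/n$. This proves (10).

The argument also controls the profiles. For $\lambda\le N^{-2}$ and any $e$, Eqs. (10), (12) and (13) give

$$
|m_x-m_y|\le\frac C\varepsilon\sqrt{\frac{|x-y|}N},\qquad |m_1-\zeta\cdot e|+|m_{N'}|\le\frac{C}{\varepsilon\sqrt N}.
$$

Every limiting profile of temperature and chemical potential is therefore continuous and attains the reservoir values.

## V. Proof of the local estimate

We first show that $\langle f,\mathcal Lu\rangle$ and $\langle f,Z_nu\rangle$, with $n\in\mathcal B$, are $O(\eta_x)$ when $u$ is localized near $x$. We then write $F_x-F_{x+1}$ as a sum of terms $\mathcal Lu$ and $Z_nu$.

### A. Localized functions

Let $\partial_k$ stand for either Cartesian derivative at site $k$, understood in the weak sense. For functions and vector fields define

$$
[u]_{r,q,\gamma}=\max_{0\le i\le r}\ \max_{k_1,\dots,k_i}e^{\gamma\sum_l|k_l-x|}\,\|\partial_{k_1}\!\cdots\partial_{k_i}u\|_q,
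\qquad
[Y]_{r,q,\gamma}=\max_ke^{\gamma|k-x|}[Y_k]_{r,q,\gamma}.
$$

Our construction has three parameters: an exponent $p$, the block size $K$, and a time $\tau_0\le1$. We call an object *tame* if any prescribed one of these norms is bounded once $p$ is chosen large, then $K$ large, and then $\tau_0$ small. The bound may depend on these parameters. It must be uniform in $N\ge N_0$, $x$, $\mathcal S$, $\xi$ and any time arguments in $[0,\tau_0]$. Only finitely many norms will be needed, so the parameters can be fixed at the end. "Near $x$" means within a distance bounded in terms of $K$ and $D$.

Local polynomials near $x$ are tame. By the Leibniz rule and Hölder's inequality, tameness is preserved by sums, products of a fixed number of factors, time integrals, and composition with smooth functions having bounded derivatives. It is also preserved by $\mathcal L$, by $[\mathcal L,\cdot\,]$, and by taking divergences and charges.

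If $u\ge0$ is tame and any prescribed negative moment of $u$ is bounded for such a choice of parameters, then $1/u$ is tame. To see this, differentiate $1/(u+\delta)$ and let $\delta\to0$. In particular, $V_x$ is tame.

Transport by the flow preserves tameness as well. This is a propagation estimate of the type in Ref. [16]. The on-site part of the linearization of (1) has norm at most $6I_k$. Expanding in the hopping gives, for $t\ge0$,

$$
|\partial_lz_k(t)|\le\sum_{d\ge|k-l|}\frac{(2t)^d}{d!}\exp\Big(6\int_0^t\max_{|i-l|\le d}I_i(t')\,dt'\Big).
$$

Suppose that $t\le\tau_0$ and $6q\tau_0<c_0$. By Jensen's inequality, stationarity and (a), the $q$th moment of the exponential is at most $C(2d+1)$. Thus $\|\partial_lz_k(t)\|_q$ decays faster than any exponential in $|k-l|$. Negative times are treated in the same way.

A higher derivative of $z(t)$ solves the same linearized equation, with an on-site source that is cubic in lower derivatives. Duhamel's formula and induction show that $z_k(t)$ is tame with center $k$. By the chain rule and the invariance of $\nu$, both $u\circ U_t$ and the push-forward $(U_t)_*Y$ are then tame whenever $u$ and $Y$ are.

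**Lemma 1.** *If $u$ is tame, then $|\langle f,\mathcal Lu\rangle|\le C\eta_x$. If moreover $n\in\mathcal B$ is near $x$ and $Z_nu$ is tame, then $|\langle f,Z_nu\rangle|\le C\eta_x$. Both pairings are unchanged when $f$ is replaced by $f-\zeta\cdot Q$.*

*Proof.* Equation (8) gives

$$
|\langle f,\mathcal Lu\rangle|\le\lambda\|f\|\|u\|+\sum_{n\in\mathcal B}d_n\|(1-R_n)u\|+d_0\|(1-\Pi_L)u\|+d_N\|(1-\Pi_R)u\|. \tag{15}
$$

The conditional density of $\theta_n\in(0,2\pi)$ is symmetric about $\pi$ and nonincreasing in $|\theta_n-\pi|$. Integrating along the arc through $\pi$ therefore yields $\|(1-R_n)u\|\le2\pi\|\partial_{\theta_n}u\|$. With $\phi_k=\arg z_k$,

$$
\partial_{\theta_n}u=\sum_{k>n}\partial_{\phi_k}u=-\sum_{k\le n}\partial_{\phi_k}u .
$$

Using the sum that does not contain $x$, we get $\|(1-R_n)u\|\le Ce^{-|n-x|}$.

The conditional potential of $z_1$ is $\alpha I_1+\beta I_1^2$ plus a linear term. It is a bounded perturbation of a uniformly convex function, uniformly on $\mathcal K$ and in $z_2$. Such potentials satisfy a uniform Poincaré inequality [17], so $\|(1-\Pi_L)u\|\le C\|\nabla_1u\|\le Ce^{-x}$. The right end is analogous. This proves the first bound.

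For the second, Eq. (3) gives

$$
2Z_nu=\mathcal L(u-R_nu)+(1-R_n)\mathcal LR_nu. \tag{16}
$$

The map $R_n$ is smooth off the codimension-two set $z_nz_{n+1}=0$, which almost every orbit avoids. Hence $R_nu$ lies in the domain of $\mathcal L$, and $\|\mathcal LR_nu\|=\|(\mathcal L-2Z_n)u\|\le C$. The last term of (16) thus contributes at most $Cd_n$. The first is bounded by (15), because $R_n$ commutes with all the jump operators. Finally, $Q$ is orthogonal to the ranges of $\mathcal L$ and $1-R_n$. ∎

### B. Commutators

A neutral field that moves energy between adjacent bonds is

$$
X_n=j_n^{-1}\partial_{\theta_n}-j_{n+1}^{-1}\partial_{\theta_{n+1}} .
$$

Consider the fields $Z_n$ with $n\in\mathcal B$, together with their iterated commutators with one another and with $\mathcal L$. All of them are local in $(I,\theta)$, neutral and divergence-free. Let $\mathfrak M$ be their span with rational coefficients. It is closed under commutators and under $[\mathcal L,\cdot\,]$.

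**Lemma 2.** *All the fields $Z_n$ and $X_n$ belong to $\mathfrak M$.*

*Proof.* It suffices to show that $Z_n\in\mathfrak M$ implies $X_n,Z_{n+1}\in\mathfrak M$. The step to the left follows by reflection.

Where $j_n\ne0$, take as local coordinates the partial norms $A_k=\sum_{l>k}I_l$, the angles $\theta_k$ with $k\ne n$, and $H$. In these coordinates

$$
Z_n=j_n\frac{\partial}{\partial A_n},\qquad
\mathcal L=\sum_kj_k\frac\partial{\partial A_k}+\sum_{k\ne n}(\omega_{k+1}-\omega_k)\frac\partial{\partial\theta_k}.
$$

Put $I=I_{n+1}$ and $I'=I_n$. When only $A_n$ varies, the quantities

$$
s=I+I',\qquad E=I^2+I'^2+b_{n-1}+b_n+b_{n+1}
$$

are constant. Moreover $b_{n+1},j_{n+1}\propto\sqrt I$ and $b_{n-1},j_{n-1}\propto\sqrt{I'}$. Eliminating $b_n$ gives

$$
\omega_{n+1}=s+I+\frac{E-s^2-b_{n-1}}{2I},\qquad
\omega_n=s+I'+\frac{E-s^2-b_{n+1}}{2I'} .
$$

Up to a multiple of $\partial/\partial A_n$, the field $\mathcal L$ is therefore a combination of

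$$
1,\quad I,\quad \frac1I,\quad \frac1{I'},\quad \sqrt I,\quad\sqrt{I'},\quad\frac{\sqrt{I'}}I,\quad\frac{\sqrt I}{I'},
$$

with vector coefficients independent of $A_n$. These eight analytic functions are linearly independent, so their Wronskian is not identically zero. Commuting with $\partial/\partial A_n$ differentiates them. On an open set, each of the seven nonconstant terms thus lies in the pointwise span of $Z_n$ and the first seven such commutators. A rational field with this property belongs to $\mathfrak M$, by Cramer's rule.

The $1/I$ term is a nonzero multiple of $\partial/\partial\theta_{n+1}$, which in the original variables is $-j_{n+1}X_n$. Thus $X_n\in\mathfrak M$. The $\sqrt I$ term is

$$
Y=j_{n+1}\frac\partial{\partial A_{n+1}}+\frac{b_{n+1}}{2I_{n+2}}\Big(\frac\partial{\partial\theta_{n+1}}-\frac\partial{\partial\theta_{n+2}}\Big),
$$

and it satisfies

$$
j_{n+1}Y+b_{n+1}\Big[\frac\partial{\partial\theta_{n+1}},Y\Big]=4I_{n+1}I_{n+2}\,\frac\partial{\partial A_{n+1}} .
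$$

So $\partial/\partial A_{n+1}\in\mathfrak M$. Since $Z_{n+1}$ is a combination of this field and $\partial/\partial\theta_{n+1}$, it also belongs to $\mathfrak M$. Near the chain ends, terms referring to absent bonds are dropped. ∎

Every bond is within a distance $D+1$ of $\mathcal B$. The number and length of the commutators needed for $Z_k$ and $X_k$ are therefore bounded in terms of $D$, and so is the range of their coefficients.

For each site $k$, choose a nonzero, real, phase-invariant local polynomial $P_k$ that is divisible by:

- the denominators of these coefficients;
- $I_nI_{n+1}$, for each $Z_n$ occurring in these commutators;
- $I_k$ and $j_k-j_{k-1}$, and also $I_{k+1}$ and $j_k$ if $k<N$.

Up to translation, the $P_k$ can be taken from a finite list that depends only on $D$.

**Lemma 3.** *Let $Y$ be neutral, with Cartesian components confined to an interval near $x$. Suppose that $Y/(P_kP_l)^r$ is tame for every fixed $r$ and all $k,l$ within distance one of that interval. Then $|\langle f,\mathrm{div}\,Y\rangle|\le C\eta_x$, and the same holds for $f-\zeta\cdot Q$.*

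*Proof.* Comparing components gives

$$
Y=\sum_k\frac{YA_k}{j_k}Z_k+\sum_kh_kX_k,\qquad
h_k=\sum_{l\le k}\big[j_l\,Y\theta_l-(\omega_{l+1}-\omega_l)\,YA_l\big].
$$

Since $YA=0$, the sum defining $h_k$, taken over all bonds, equals $-YH=0$. Only indices within distance one of the interval therefore contribute.

By Lemma 2, $Y=\sum_ia_iY^{(i)}$, where each $Y^{(i)}$ is a divergence-free commutator attached to some index $k$. The hypothesis makes $a_i/P_k^r$ tame for every fixed $r$. Hence $\mathrm{div}\,Y=\sum_iY^{(i)}a_i$.

Expand each commutator into products of $\mathcal L$ and $Z_n$, with $n\in\mathcal B$. The field $I_nI_{n+1}Z_n$ has polynomial Cartesian coefficients, so each factor uses up at most two powers of $P_k$. Every resulting term has the form $\mathcal Lu$ or $Z_nu$ treated in Lemma 1. ∎

The powers and derivatives used in this proof depend on $D$ but not on $K$.

### C. Time spent near singular configurations

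Lemma 3 requires $Y$ to vanish where the $P_k$ do, and the thermometer fields do not. However, orbits are very unlikely to linger near these zeros. For a real local polynomial $P$, not necessarily phase-invariant, write $P(t)=P\circ U_t$ and

$$
\ell_P(\delta)=\big|\{t\in[0,1]:|P(t)|<\delta\}\big| .
$$

**Lemma 4.** *For every nonzero $P$ and every $q$, there are $\kappa\in(0,1]$ and $C$ such that $\nu(\ell_P(\delta)>\delta^\kappa)\le C\delta^q$ for all $\delta\in(0,1)$. The bound is uniform over translates of $P$ and over all large $N$.*

*Proof.* We use induction on the degree, the case of a constant being trivial. We may assume that $\delta$ is small. Fix an integer $n\ge8(q+1)$.

Let $m$ be the rightmost site on which $P$ depends, and let $P'$ be a nonzero Cartesian derivative of $P$ at that site. If $m+n>N$, use the leftmost site and argue toward the left. By (1), for $1\le k\le n$,

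$$
\mathcal L^kP=\nabla_mP\cdot(i^kz_{m+k})+\text{a polynomial in the sites }<m+k,
$$

where the dot is the real scalar product on $\mathbb C$. Consider the set

$$
\Omega=\{|P'|\ge\delta^{1/8},\ \ |\mathcal L^kP|\le C\delta^{1/4}\text{ for }1\le k\le n\}.
$$

On $\Omega$, each $z_{m+k}$ is confined to a strip of width $C\delta^{1/8}$, given the preceding sites. Successive integrations and (a) give $\nu(\Omega)\le C\delta^{n/8}$.

Apply the induction hypothesis to $P'$ with exponent $8q$. For small enough $\kappa\le1/(16n)$, it gives $\ell_{P'}(\delta^{1/8})\le\rho\equiv\delta^\kappa/2$, outside an event of probability $C\delta^q$. Also,

$$
\sup_{[0,1]}|P^{(2n)}|\le|\mathcal L^{2n}P|+\int_0^1|\mathcal L^{2n+1}P|\circ U_t\,dt
$$

has bounded moments of all orders. This supremum is therefore at most $\delta^{-1/8}$ outside another such event.

Exclude both events and suppose that $\ell_P(\delta)>\delta^\kappa$. The set $E$ of times at which $|P|<\delta$ and $|P'|\ge\delta^{1/8}$ then has measure at least $\rho$. Divide $[0,1]$ into intervals of length $h=1/\lceil\delta^{-1/(2n)}\rceil$. In one of them, $E$ has relative measure at least $\rho$.

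On that interval, the Taylor polynomial of $P(t)$ of degree $2n-1$ is bounded by $2\delta^{7/8}$ on $E$. We use the Remez inequality [18]: a polynomial of degree $d$ that is bounded by one on a fraction $\rho$ of an interval is bounded by $(4/\rho)^d$ on all of it. Differentiating the polynomial and the Taylor remainder, we obtain throughout the interval

$$
|P^{(k)}(t)|\le C\rho^{-2n}h^{-k}\delta^{7/8}\le C\delta^{1/4},\qquad 1\le k\le n .
$$

The orbit thus spends a time at least $\rho h$ in $\Omega$. By stationarity and Markov's inequality, this has probability at most $\nu(\Omega)/(\rho h)\le C\delta^{n/8-1}\le C\delta^q$. ∎

### D. Averaging along orbits

Let $W$ be one of the fields $V_x-V_{x+1}$, $V_1$ (with $x=1$) or $V_{N'}$ (with $x=N'$). Its components lie in $[x,x+K]$. We transport $W$ to times at which the $P_k$ are not small. This spreads its components over the whole chain, so we also cut it at sites that remain regular during the transport.

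*Choice of the cuts.* For $i=1,\dots,K$, set $y_i^-=x-iD'$ and $y_i^+=x+K+iD'$. If the candidates on one side do not all lie in $[3,N-2]$, omit all cuts on that side. For large $N$ at least one side remains.

Let $\Gamma_i$ be the product of the $P_k^2$ with $k$ within distance two of the retained sites $y_i^\pm$. Choose $D'$, depending only on $D$, so that different $\Gamma_i$ involve disjoint sets of sites. By (c), the reciprocal of $\Gamma=\sum_i\Gamma_i$ is tame.

Take a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Define

$$
\psi_i=\frac{\chi(K\Gamma_i/\Gamma)}{\sum_l\chi(K\Gamma_l/\Gamma)},\qquad
\tau=\frac{\tau_0\Gamma^2}{\Gamma^2+16K^2\Theta},\qquad
\Theta=\sum_i\int_0^{\tau_0}(\mathcal L\Gamma_i)^2\circ U_t\,dt .
$$

The denominator of $\psi_i$ is at least one, so the $\psi_i$ form a tame partition of unity. Both $\tau$ and $1/\tau$ are tame. For $0\le t\le\tau$, the Schwarz inequality gives $|\Gamma_i\circ U_t-\Gamma_i|\le\sqrt{\tau\Theta}\le\Gamma/(4K)$. Hence

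$$
\Gamma_i\circ U_t\ge\frac\Gamma{4K}\qquad\text{whenever }\psi_i\ne0\text{ and }0\le t\le\tau. \tag{17}
$$

*Choice of the times.* Let $\Lambda$ be the interval from $y_K^--1$ to $y_K^++1$, extended to the chain end on a side without cuts. Put

$$
\varrho=\Big(\sum_{k\in\Lambda}P_k^{-2}\Big)^{-1/2},\qquad\Delta=\varrho^{2p}.
$$

For $k,l\in\Lambda$, a derivative of order $s$ of $\Delta/(P_kP_l)^r$ is bounded by a polynomial times $\varrho^{2p-2r-s}$, because $\varrho\le|P_k|$ throughout $\Lambda$. These quotients are therefore tame. Define the weights

$$
w_t=\frac{[1-\chi(t/\tau)]\,\Delta\circ U_t}{\mathcal N},\qquad
\mathcal N=\int_0^{\tau_0}[1-\chi(t/\tau)]\,\Delta\circ U_t\,dt ,
$$

whose integral over $[0,\tau_0]$ is one.

We claim that $1/\mathcal N$ is tame. Given $q$, choose $\kappa$ in Lemma 4 for the finite list of the $P_k$. This choice is independent of $K$. For large $K$, the moment bounds on $1/\tau$ give $\nu(\tau<\delta^{\kappa/2})\le C\delta^q$. Outside an event of probability $C\delta^q$, we thus have $\tau\ge\delta^{\kappa/2}$ and $\ell_{P_k}(\delta)\le\delta^\kappa$ for all $k\in\Lambda$.

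For small $\delta$, all these $|P_k|$ are then at least $\delta$ during at least half of $[0,\tau/2]$. Consequently

$$
\nu\big(\mathcal N<c\,\delta^{2p+1}\big)\le C\delta^q .
$$

Since $q$ can be chosen after $p$ and before $K$, the claim follows.

*The decomposition.* Fix $i$, put $Y=\psi_iW$, and define

$$
\bar Y=\int_0^{\tau_0}(U_t)_*(w_tY)\,dt,\qquad
Y'=\int_0^{\tau_0}dt\int_0^t(U_{t'})_*(w_tY)\,dt' .
$$

For any field $X$ we have $\frac d{dt}(U_t)_*X=-[\mathcal L,(U_t)_*X]$. It follows that

$$
Y=\bar Y+[\mathcal L,Y']. \tag{18}
$$

The push-forward turns the factor $\Delta\circ U_t$ into $\Delta$, so $\bar Y$ is $\Delta$ times a tame field. It is neutral if $W$ is, because the flow conserves $Q$.

Moreover, $Y'/\Gamma_i^r$ is tame for every fixed $r$. Indeed, by (17), on the support of $w_tY$ and for $t'\le t$ we can write

$$
\frac1{\Gamma_i\circ U_{t'}}=\frac1\Gamma\,g\Big(\frac{\Gamma_i\circ U_{t'}}\Gamma\Big),
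$$

where $g$ is smooth, has bounded derivatives, and equals $1/v$ for $v\ge1/(4K)$.

For a field $X$, let $\mathcal O_+X$ agree with $X$ at the sites beyond $y_i^+$ and vanish at those before it. Its component at $y_i^+$ is the unique one that makes it neutral. By (5), this requires only a division by a factor of $P_{y_i^+}$. Define $\mathcal O_-$ symmetrically, and set $\mathcal O_\pm=0$ for an omitted cut.

The operator $\mathcal C=1-\mathcal O_+-\mathcal O_-$ preserves the charge and removes all components outside the cuts. Since $\mathcal CY=Y$, Eq. (18) becomes

$$
Y=\mathcal C\bar Y+[\mathcal L,\mathcal CY']+B_++B_-,\qquad
B_\pm=[\mathcal L,\mathcal O_\pm Y']-\mathcal O_\pm[\mathcal L,Y']. \tag{19}
$$

We apply $\mathrm{div}_\nu$ and pair with $f$, or with $f-\zeta\cdot Q$ when $W=V_1$. Each term is $O(\eta_x)$:

1. The commutator gives $\mathcal L(\mathrm{div}_\nu\mathcal CY')$, to which Lemma 1 applies.

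2. The fields $B_\pm$ are neutral, since $[\mathcal L,X]Q=\mathcal L(XQ)$. Equation (1) couples only nearest neighbors, so their components lie within distance one of $y_i^\pm$. They remain tame after division by any fixed power of $\Gamma_i$. Lemma 3 applies.

3. If $W=V_x-V_{x+1}$, the field $\mathcal C\bar Y$ is neutral and confined between the cuts. It contains the factor $\Delta$, so Lemma 3 applies again.

4. If $W=V_1$, let $X$ be the field on site $1$ with the same charge as $\mathcal C\bar Y$. By (5) it is tame, and Lemma 3 applies to $\mathcal C\bar Y-X$. Since $\Pi_L\mathrm{div}_\nu X=0$, the remainder is at most $d_0\|\mathrm{div}_\nu X\|\le C\eta_1$. The case $W=V_{N'}$ is the same, with site $N$ and $d_N$.

Summing over $i$ and using (4) and (6), we obtain the three inequalities (13). This completes the proof of the theorem. ∎

## VI. Thermoelectric coefficients

Fix $\varepsilon$ and take $\lambda\le N^{-2}$. With the definitions of Ref. [2], the norm and thermal conductivities are

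$$
\sigma=\beta L_{aa},\qquad \kappa_{\rm th}=\beta^2\,\frac{\det\mathbf L}{L_{aa}} .
$$

By (11), at any fixed $(T,\mu)$ both stay bounded away from zero and infinity as $N\to\infty$. For $\kappa_{\rm th}$, which is measured at zero norm flux, this requires the lower bound on the whole matrix.

The Seebeck coefficient and the figure of merit are

$$
S=\beta\Big(\frac{L_{ha}}{L_{aa}}-\mu\Big)=\alpha+\beta\,\frac{L_{ha}}{L_{aa}},\qquad
ZT=T^2S^2\,\frac{L_{aa}^2}{\det\mathbf L}.
$$

Let $T\to\infty$ with $\alpha>0$ fixed. The norm density then tends to $a=1/\alpha$. Since (11) is uniform in this limit, for all sufficiently large $T$ we have

$$
S=\frac1a+O(1/T),\qquad c\,T^2\le ZT\le C\,T^2 , \tag{20}
$$

uniformly in $N\ge N_0$.

Thus $S$ is positive at high temperature, with a limit that does not depend on the scatterers. The conversion efficiency in linear response approaches the Carnot value. This mechanism was identified in Ref. [7] for a stochastic model without hopping, using numerically determined Onsager coefficients. Equation (20) proves it for the present chain. At fixed $(T,\mu)$, by contrast, $ZT$ remains bounded as $N\to\infty$.

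## VII. Conclusions

We have proved that the open DNLS chain conducts norm and energy normally as soon as it contains a positive density of conservative scatterers. The result holds at every positive temperature, including the range where simulations of the deterministic chain look ballistic. It also identifies $N^2$ as the crossover time between the diffusive transient and the $1/N$ regime.

The perturbation can even vanish in the thermodynamic limit. Given any sequence $g_N\to\infty$, one can let $D\to\infty$ and $\varepsilon\to0$ slowly enough that (11) gives $g_N^{-1}\mathbf 1\le\mathbf L\le g_N\mathbf 1$ for all large $N$.

Several problems remain open. Our constants deteriorate as the scatterers are removed, so the strictly deterministic chain is not settled. We have bounded all limit points of $N\mathbf G$ without proving that there is only one. The negative Seebeck coefficients and the nonmonotonic profiles reported in Ref. [2] also lie beyond these estimates: the former require finer control of $L_{ha}$, and the latter a theory at finite bias.
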